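\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CIc}{C^\infty_{\mathrm c}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inc}{Inc}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of the $\frac1{64}$ spectral gap]{A short proof of the $\tfrac1{64}$ spectral gap\\ for surfaces with $\delta=\tfrac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen and Dyatlov proved that a convex co-compact hyperbolic surface with limit set of dimension $\delta$ has an essential spectral gap of any size below $\frac12-\delta+\frac{5\delta-2}{32}$, which is $\frac1{64}$ at $\delta=\frac12$. We give a short proof of their theorem, with $\frac1{48}$ in place of~$\frac1{64}$. We linearize the phase at scale $h^{1/3}$, so that the only incidence estimate needed is the one for a Cartesian product family of straight tubes. An optional last section uses curved tubes to reach~$\frac1{32}$.
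\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $M=\Gamma\backslash\mathbb H^2$ is a convex co-compact hyperbolic surface and $\Lambda_\Gamma\subset\mathbb S^1$ is its limit set. We write $\delta$ for the dimension of $\Lambda_\Gamma$, which is also the exponent of convergence of the Poincar\'e series. The Selberg zeta function $Z_M$ is the continuation to $\mathbb C$ of the product
$$
Z_M(s)=\prod_{\ell}\prod_{k\geq 0}\big(1-e^{-(s+k)\ell}\big),\qquad \Re s>\delta,
$$
where $\ell$ runs over the primitive length spectrum. We prove the following.

\begin{theorem}
\label{t:gap}
The half-plane $\{\Re s>\frac12-\beta\}$ contains finitely many zeros of $Z_M$ whenever
\begin{equation}
\label{e:gap}
\beta<\tfrac12-\delta+\tfrac1{24}\max(0,5\delta-2).
\end{equation}
\end{theorem}

One then says that $M$ has an \emph{essential spectral gap} of size $\beta$. Cohen--Dyatlov \cite[Theorem~1.1]{CD} reached the same conclusion for
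$$
\beta<\tfrac78(\tfrac12-\delta)+\tfrac1{32}\delta=\tfrac12-\delta+\tfrac1{32}(5\delta-2),
$$
so Theorem~\ref{t:gap} contains their theorem for every $\delta$. Our aim is a simpler proof, and the better constant is a by-product.

As in~\cite{CD}, the gap comes from a fractal uncertainty principle. For $0<h\leq1$ and a smooth function $\chi$ on $\mathbb S^1\times\mathbb S^1$ vanishing near the diagonal, put
$$
\mathcal B_\chi(h)f(x)=(2\pi h)^{-\frac12}\int_{\mathbb S^1}|x-y|^{2i/h}\chi(x,y)f(y)\,dy.
$$
Let $\Lambda_\Gamma(s)$ be the $s$-neighborhood of $\Lambda_\Gamma$.

\begin{theorem}
\label{t:FUP}
For each $\beta$ as in~\eqref{e:gap} there is $\rho=\rho(\delta,\beta)\in(0,1)$ such that, for every such $\chi$,
\begin{equation}
\label{e:FUP}
\|\one_{\Lambda_\Gamma(h^\rho)}\mathcal B_\chi(h)\one_{\Lambda_\Gamma(h^\rho)}\|_{L^2\to L^2}\leq C_{M,\beta,\chi}\,h^\beta.
\end{equation}
\end{theorem}

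By Dyatlov--Zahl~\cite[Theorem~3]{DZahl} (see also~\cite{DZw}), if~\eqref{e:FUP} holds for some $\beta>0$, some $\rho\in(0,1)$ and all $\chi$, then $M$ has an essential spectral gap of every size less than~$\beta$. Gaps of size $\beta\leq0$ are classical. Hence Theorem~\ref{t:FUP} implies Theorem~\ref{t:gap}.

\subsection{Uncertainty principle for general phases}

Take an open set $\mathcal U\subset\mathbb R^2$, a phase $\Theta\in C^\infty(\mathcal U;\mathbb R)$ and an amplitude $\chi\in\CIc(\mathcal U)$, and let
$$
\mathcal Bf(x)=(2\pi h)^{-\frac12}\int_{\mathbb R}e^{i\Theta(x,y)/h}\chi(x,y)f(y)\,dy.
$$
We impose the two conditions of~\cite{CD}:
\begin{equation}
\label{e:phase}
\omega:=\partial_x\partial_y\Theta\neq0,\qquad
\partial_x\partial_y\log|\omega|\neq0\qquad\text{on }\mathcal U.
\end{equation}
From the sets we need only a covering bound. Denote by $|X|_s$ the least number of intervals of length $s$ that cover $X$.

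\begin{definition}
\label{d:regular}
A Borel set $X\subset\mathbb R$ is \emph{upper $\delta$-regular down to scale $r_1$}, with constant $C_0$, if $|X\cap Q|_s\leq C_0(|Q|/s)^\delta$ for all intervals $Q$ and all $s$ with $r_1\leq s\leq|Q|\leq1$.
\end{definition}

Sets that are Ahlfors--David $\delta$-regular on scales $r_1$ to~1 have this property~\cite[Lemma~2.8]{BD18}.

\begin{theorem}
\label{t:general}
Let $\delta\in(0,\frac23]$ and $\rho\in[\frac23,1]$, and assume~\eqref{e:phase}. If $X,Y$ are upper $\delta$-regular down to scale $h^\rho$ with constant $C_0$, then for every $\epsilon>0$
\begin{equation}
\label{e:general}
\|\one_X\mathcal B\one_Y\|_{L^2\to L^2}\leq C\,h^{\rho(1-\delta)-\frac12+\frac{5\delta-2}{24}-\epsilon},
\end{equation}
with $C$ depending only on $\delta,\epsilon,C_0,\Theta,\chi$.
\end{theorem}

The choice $\rho=1-\epsilon$ recovers the general uncertainty principle~\cite[Theorem~1.4]{CD}.

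To deduce Theorem~\ref{t:FUP}, pass to angle coordinates by a partition of unity. The phase becomes $\Theta=2\log|2\sin\frac{x-y}2|$. Then $\omega=\frac12\sin^{-2}\frac{x-y}2$ and $\partial_x\partial_y\log\omega=-\omega$, so~\eqref{e:phase} holds. The limit set is Ahlfors--David regular~\cite[Lemma~14.13 and Theorem~14.14]{Borthwick}, so $\Lambda_\Gamma(h^\rho)$ is upper $\delta$-regular down to scale $h^\rho$, uniformly in~$h$. For $\frac25\leq\delta\leq\frac23$ we apply~\eqref{e:general} with $\rho$ close to~1. For $\delta<\frac25$ the Hilbert--Schmidt bound $Ch^{\rho(1-\delta)-1/2}$ suffices. For $\delta>\frac23$ we have $\beta<0$, and the uniform $L^2$ boundedness of $\mathcal B_\chi(h)$ suffices.

Theorem~\ref{t:general} is reduced to an energy bound in~\S\ref{s:reduction}, and that bound is proved in~\S\ref{s:energy}. The argument rests on two observations.
\begin{enumerate}
\item Cut both variables into intervals of length $h^{1/3}$, and consider the product of the contributions of two intervals in $y$. Near a point $x$, its frequencies have the form $a-t(x)a'$, where $(a,a')$ ranges over a product of two $\delta$-dimensional sets. The second condition in~\eqref{e:phase} says exactly that $t(x)$ moves with~$x$. This is an incidence problem for \emph{straight lines}.
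\item The energy bound holds with arbitrary $\ell^2$ weights, so it controls the $L^2\to L^2$ norm directly. In~\cite{CD} that norm is reached by an interpolation which halves the gain. Recovering this factor of 2 more than pays for the passage from their scale $h^{1/2}$ to $h^{1/3}$.
\end{enumerate}

At scale $h^{1/2}$ one meets a family of curves instead, and much of~\cite{CD} is spent fitting it to an incidence theorem of O'Regan--Wu--Yi~\cite{OWY}. This takes a normal form for the phase, a transversality estimate, a rectangular Katz--Tao bound obtained by dissecting curvilinear regions, and a count of multiplicities near the diagonal. None of these steps occurs in \S\S\ref{s:prelim}--\ref{s:energy}.

Like~\cite{CD}, we quote one deep incidence theorem without proof. Ours is Theorem~\ref{t:DO}, and the case we use is the special case of the theorem quoted in~\cite{CD} in which the curves are lines with parameters in a Cartesian product.

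Section~\ref{s:curved} is not needed for any of the above. It combines the second observation with the full theorem of~\cite{OWY} to replace 24 by 16.

\subsection{Earlier work}

The gap $\max(0,\frac12-\delta)$ goes back to Lax--Phillips and Patterson--Sullivan; see~\cite{Borthwick}. The table lists improvements of it and what the size of each depends on.

\smallskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Source & Values of $\delta$ & The gain depends on\\
\hline\hline
\cite{Naud} & $(0,\frac12]$ & the surface\\ \hline
\cite{DZahl} & near $\frac12$ & $\delta$ and the regularity constant\\ \hline
\cite{DJ} & $(0,\frac12]$ & $\delta$ and the regularity constant\\ \hline
\cite{BD18,JZ} & $[\frac12,1)$ & $\delta$ and the regularity constant\\ \hline
\cite{BD17} & $(0,\frac12]$ & $\delta$ only; not explicit\\ \hline
\cite{CD} & $(\frac25,\frac{14}{27})$ & $\delta$ only; $\frac1{64}-$ at $\delta=\frac12$\\ \hline
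Theorem~\ref{t:gap} & $(\frac25,\frac{10}{19})$ & $\delta$ only; $\frac1{48}-$ at $\delta=\frac12$\\ \hline
Theorem~\ref{t:curved} & $(\frac25,\frac6{11})$ & $\delta$ only; $\frac1{32}-$ at $\delta=\frac12$\\ \hline
\end{tabular}
\end{center}
\smallskip

The preprint~\cite{CD} is also listed under a title with $\frac1{40}$ in place of $\frac1{64}$. We have seen only the $\frac1{64}$ text, and our comparisons refer to it. In~\cite{CD2}, Cohen and Dyatlov use essentially the reduction of~\cite{CD} to obtain an inexplicit exponent under much weaker hypotheses on the sets.

\smallskip
\noindent\textbf{Attribution.}
The second condition in~\eqref{e:phase}, and the plan of exploiting it through an incidence bound for an energy averaged in $x$, are due to Cohen--Dyatlov~\cite{CD}. Additive energy entered the subject in~\cite{DZahl}. Expanding a phase on short intervals and then applying a large sieve follows Bombieri--Iwaniec~\cite{BI}. Linearization followed by a sum-product estimate was used for limit sets by Bourgain--Dyatlov~\cite{BD17}. The use of the Szemer\'edi--Trotter theorem on Cartesian products goes back to Elekes~\cite{Elekes}, and the unweighted form of the energy in Proposition~\ref{p:energy} was studied through tube incidences in~\cite{PPS}. Lemmas~\ref{l:sieve} and~\ref{l:matrix} are standard in substance. The bilinear Whitney decomposition in~\S\ref{s:curved} is that of Tao--Vargas--Vega~\cite{TVV}.

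%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{s:prelim}

\subsection{Notation}

\begin{itemize}
\item Cardinality is denoted by $\#$ and Lebesgue measure by $|\cdot|$. The scale $r\leq1$ is always a power of~2.
\item The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\delta,\Theta,\chi$ and on the constants in the hypotheses, but not on $h$, $r$ or the sets involved. We write $A\lessapprox B$ if $A\lesssim_\epsilon r^{-\epsilon}B$ for every $\epsilon>0$.
\item A set is \emph{$(r,\alpha)$-KT} (Katz--Tao) if, for each $s\geq r$, its part in any ball of radius $s$ can be covered by $O((s/r)^\alpha)$ balls of radius~$r$.
\end{itemize}

\subsection{Regular sets}

Upper regularity passes to subsets. It survives a fixed affine map, with a new constant. If $X\subset[0,1)$ is upper $\delta$-regular down to scale $h^\rho$, then for every interval $Q$
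\begin{align}
\label{e:cover}
|X\cap Q|_s&\lesssim(1+|Q|/s)^\delta&&\text{for all }s\geq h^\rho,\\
\label{e:mass}
|X\cap Q|&\lesssim m|Q|^\delta,&&\text{where }m:=h^{\rho(1-\delta)}.
\end{align}
The first bound restates Definition~\ref{d:regular}. The second follows from the first with $s=h^\rho$ when $|Q|\geq h^\rho$, and from $|Q|\leq m|Q|^\delta$ otherwise.

\subsection{A large sieve inequality}

All the Fourier analysis we need is in the next lemma. Its hypothesis says that $u_k$ oscillates at frequency about $\lambda k/r$.

\begin{lemma}
\label{l:sieve}
Let $X$ satisfy~\eqref{e:mass}, let $I$ be an interval of length $r$, and let $\lambda$ be real with $|\lambda|\sim1$. Suppose that functions $u_k\in C^1(\overline I)$, indexed by integers $|k|\lesssim1/r$, satisfy
\begin{equation}
\label{e:sieve-hyp}
|u_k|+|ru_k'-i\lambda ku_k|\lesssim W_k\quad\text{on }I
\end{equation}
for some numbers $W_k$. Then
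$$
\int_{X\cap I}\Big|\sum_ku_k\Big|\,dx\lesssim m\,r^{\frac{3\delta-1}2}\Big(\sum_kW_k^2\Big)^{\frac12}.
$$
\end{lemma}

\begin{proof}
1. The left side equals $\sum_k\int_I wu_k$ for some function $w$ with $|w|\leq\one_{X\cap I}$. Put
$$
g_k(x)=e^{-i\lambda kx/r}u_k(x),\qquad \widehat w_s(k)=\int_s^\infty w(x)e^{i\lambda kx/r}\,dx.
$$
Then $|g_k|+r|g_k'|\lesssim W_k$. If $x_0$ is the left endpoint of $I$, integration by parts gives
$$
\int_I wu_k=g_k(x_0)\widehat w_{x_0}(k)+\int_Ig_k'(s)\widehat w_s(k)\,ds.
$$
By Cauchy--Schwarz in $k$, it is enough to show that $\sum_{|k|\leq K}|\widehat w_s(k)|^2\lesssim m^2r^{3\delta-1}$ for all $s$ and for integers $K\sim1/r$.

\noindent 2. The Fej\'er kernel $\mathcal F(\phi)=\sum_{|k|<2K}(1-\frac{|k|}{2K})e^{ik\phi}$ satisfies
$$
0\leq\mathcal F(\phi)\lesssim K\big(1+K\dist(\phi,2\pi\mathbb Z)\big)^{-2}.
$$
Its coefficients are nonnegative, and at least $\frac12$ for $|k|\leq K$. Hence
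$$
\sum_{|k|\leq K}|\widehat w_s(k)|^2\leq2\int_{X\cap I}\int_{X\cap I}\mathcal F\big(\lambda(x-x')/r\big)\,dx'\,dx.
$$
As a function of $x'\in I$, the integrand is bounded by $O(1)$ translates of $Cr^{-1}(1+|x'|/r^2)^{-2}$. Using~\eqref{e:mass} on intervals of length $r^2$, we bound the inner integral by $O(mr^{2\delta-1})$. Finally, $|X\cap I|\lesssim mr^\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to an energy bound}
\label{s:reduction}

\subsection{Localization}
\label{s:local}

By a partition of unity we may take $\chi$ to be supported in a small square, and then discard the parts of $X,Y$ outside its sides. After affine changes of $x$ and $y$, which preserve~\eqref{e:phase}, we have
$$
X,Y\subset[0,1),\qquad [-2,2]^2\subset\mathcal U.
$$
On $[-2,2]^2$, each of $\omega$ and $\partial_x\partial_y\log|\omega|$ has constant sign and size $\sim1$.

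Given a scale $r\geq h^\rho$, the letter $I$ will run over the intervals $[jr,(j+1)r)$ that meet~$X$, and $J,J'$ over those that meet $Y$. Pick points $x_I\in X\cap I$ and $y_J\in Y\cap J$. By~\eqref{e:cover}, for every interval $Q$
\begin{equation}
\label{e:count}
\#\{I:x_I\in Q\}+\#\{J:y_J\in Q\}\lesssim(1+|Q|/r)^\delta.
\end{equation}
Fix $f\in L^2$ vanishing outside $Y$, and write $f_J=\one_Jf$.

\subsection{The energy bound}

The following statement is proved in~\S\ref{s:energy}.

\begin{proposition}
\label{p:energy}
Let $\delta\in(0,\frac23]$, and let $A,A',T\subset r\mathbb Z$ be $(r,\delta)$-KT sets contained in a fixed bounded interval. For $c:A\times A'\to[0,\infty)$, $t\in T$ and $k\in\mathbb Z$, let $W(t,k)$ be the sum of $c(a,a')$ over the pairs with
\begin{equation}
\label{e:incident}
kr\leq a-ta'<(k+1)r.
\end{equation}
Then
$$
\sum_{t\in T}\sum_{k}W(t,k)^2\lessapprox r^{-\frac32\delta}\|c\|_{\ell^2}^2.
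$$
\end{proposition}

For comparison, Cauchy--Schwarz alone gives the factor $r^{-2\delta}$.

\subsection{Proof of the reduction}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Choose $r$ with $h^{1/3}\leq r<2h^{1/3}$, and note that $r^2\geq h^\rho$. In Steps 1--3 we fix $J,J'$, possibly equal, and put
$$
d=d_{JJ'}:=r+|y_J-y_{J'}|\in[r,2].
$$

\noindent 1. \emph{The sets $A,A'$.}
For $y\in J$, let $a(y)$ be $(y-y_J)/r$ rounded down to $r\mathbb Z$, and let $A=a(Y\cap J)\subset[-1,1]$. Define $a'(y')$ and $A'$ in the same way from $J'$. By~\eqref{e:cover} with $s=r^2$, both sets are $(r,\delta)$-KT. Put
$$
c(a,a')=\int_{a(y)=a}|f_J(y)|\,dy\int_{a'(y')=a'}|f_{J'}(y')|\,dy'.
$$
Each integral is over the part of $Y$ in an interval of length at most $r^2$. So Cauchy--Schwarz and~\eqref{e:mass} give
\begin{equation}
\label{e:c}
\|c\|_{\ell^2}\lesssim mr^{2\delta}\|f_J\|_2\|f_{J'}\|_2.
\end{equation}

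\noindent 2. \emph{The set $T$.}
Let $t(x)=\omega(x,y_{J'})/\omega(x,y_J)\sim1$. By~\eqref{e:phase},
$$
|(\log t)'(x)|=\Big|\int_{y_J}^{y_{J'}}\partial_x\partial_y\log|\omega(x,y)|\,dy\Big|\sim|y_J-y_{J'}|.
$$
Let $t_I$ be $t(x_I)$ rounded down to $r\mathbb Z$, and let $T$ be the set of these values. Since all $x_I$ lie in $[0,1)$, we get
$$
r+|t_{I}-t_{\tilde I}|\sim r+d\,|x_I-x_{\tilde I}|\quad\text{for all }I,\tilde I.
$$
Thus, for an interval $Q$ with $|Q|\geq r$, the points $x_I$ with $t_I\in Q$ lie in an interval of length $O(|Q|/d)$. By~\eqref{e:cover} they are covered by $O((|Q|/r)^\delta)$ intervals of length $2r/d$, each of which contributes $O(1)$ values of $t_I$. So $T$ is $(r,\delta)$-KT. Taking $|Q|=r$ and using~\eqref{e:count}, we also get
\begin{equation}
\label{e:fiber}
\#\{I:t_I=t\}\lesssim d^{-\delta}\quad\text{for each }t\in T.
\end{equation}

\noindent 3. \emph{Linearization.}
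Fix $I$ and let $x\in I$. Dropping a factor of modulus one, we see that $2\pi h\,|\mathcal Bf_J(x)\,\mathcal Bf_{J'}(x)|$ is the absolute value of
\begin{equation}
\label{e:product}
\iint e^{i\Phi(x,y,y')/h}\chi(x,y)\overline{\chi(x,y')}f_J(y)\overline{f_{J'}(y')}\,dy\,dy',
\end{equation}
where $\Phi=\Theta(x,y)-\Theta(x,y_J)-\Theta(x,y')+\Theta(x,y_{J'})$. The function $\omega$ varies by $O(r)$ on $I\times J$ and on $I\times J'$, so
\begin{align*}
\partial_x\Phi&=\int_{y_J}^y\omega(x,s)\,ds-\int_{y_{J'}}^{y'}\omega(x,s)\,ds\\
&=r\,\omega(x_I,y_J)\big(a(y)-t_Ia'(y')\big)+O(r^2).
\end{align*}
Let $u_k(x)$ be the part of~\eqref{e:product} over the region $kr\leq a(y)-t_Ia'(y')<(k+1)r$. This region does not depend on $x\in I$, and it is empty unless $|k|\lesssim1/r$. On it, because $r^3\sim h$,
$$
r\,\partial_x\Phi/h=\lambda k+O(1),\qquad\text{where }\lambda:=\omega(x_I,y_J)\,r^3/h,\quad|\lambda|\sim1.
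$$
Differentiating under the integral sign gives~\eqref{e:sieve-hyp} with $W_k=W(t_I,k)$.

We apply Lemma~\ref{l:sieve} and sum over the $O(r^{-\delta})$ intervals $I$:
\begin{align*}
\int_X|\mathcal Bf_J\,\mathcal Bf_{J'}|\,dx
&\lesssim h^{-1}m\,r^{\frac{3\delta-1}2}\sum_I\Big(\sum_kW(t_I,k)^2\Big)^{\frac12}\\
&\lesssim h^{-1}m\,r^{\frac{3\delta-1}2}\Big(r^{-\delta}d^{-\delta}\sum_{t\in T}\sum_kW(t,k)^2\Big)^{\frac12}\\
&\lessapprox h^{-1}m^2\,r^{\frac{9\delta-2}4}\,d^{-\frac\delta2}\,\|f_J\|_2\|f_{J'}\|_2.
\end{align*}
The second line uses Cauchy--Schwarz and~\eqref{e:fiber}. The third uses Proposition~\ref{p:energy} and~\eqref{e:c}.

\noindent 4. \emph{Summation.}
By~\eqref{e:count}, for each $J$
$$
\sum_{J'}d_{JJ'}^{-\delta/2}\lesssim\sum_{s\text{ dyadic},\ r\leq s\leq2}s^{-\delta/2}(s/r)^\delta\lesssim r^{-\delta}.
$$
Summing the bound of Step~3 over $J,J'$ by Schur's test, we obtain
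\begin{equation}
\label{e:final}
\|\mathcal Bf\|_{L^2(X)}^2\lessapprox h^{-1}m^2\,r^{\frac{5\delta-2}4}\|f\|_2^2.
\end{equation}
Since $m=h^{\rho(1-\delta)}$ and $r\sim h^{1/3}$, this is~\eqref{e:general}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the energy bound}
\label{s:energy}

\subsection{An incidence theorem for straight tubes}

An \emph{$r$-tube} is the $r$-neighborhood of a line, restricted to $[0,1]^2$. Parallel tubes are identified with points of $\mathbb R$ through their signed distances to the origin. The next statement is the theorem of Demeter--O'Regan~\cite[Theorem~1.3]{DO} with both dimension parameters equal to~$\delta$.

\begin{theorem}
\label{t:DO}
Let $0<\delta<1$ and $\sigma=\min(2\delta,2-2\delta)$. Let $\mathbb T$ be a family of $r$-tubes whose directions form an $(r,\delta)$-KT set, and whose members in any one direction form an $(r,\delta)$-KT set. For each $\tau\in\mathbb T$, let $\mathbb P(\tau)$ be an $(r,\sigma)$-KT family of grid $r$-squares in $[0,1]^2$ that meet $\tau$. Then
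$$
\sum_{\tau\in\mathbb T}\#\mathbb P(\tau)\lessapprox r^{-\frac23\delta}(\#\mathbb T)^{\frac13}\Big(\#\bigcup_{\tau\in\mathbb T}\mathbb P(\tau)\Big)^{\frac23}.
$$
\end{theorem}

The case $\delta=\frac12$ is the earlier theorem of Demeter--Wang~\cite[Theorem~1.2]{DW}. Both results rest on the Furstenberg set estimate of Orponen--Shmerkin~\cite{OS} and Ren--Wang~\cite{RW}, and~\cite{DO} uses its two-ends form due to Wang--Wu~\cite{WW}.

\subsection{From incidences to weights}

Consider an incidence relation between a finite set of ``lines'' and a finite set of ``points''. For a set of lines $\mathbb L$ and a set of points $\mathbb P$, let $\Inc(\mathbb L,\mathbb P)$ be the number of incident pairs.

\begin{lemma}
\label{l:matrix}
Suppose that there are $O(r^{-2})$ lines and points, that each line is incident to $O(r^{-\delta})$ points, and that for all $\mathbb L,\mathbb P$
\begin{equation}
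\label{e:ST}
\Inc(\mathbb L,\mathbb P)\lessapprox r^{-\frac23\delta}(\#\mathbb L)^{\frac13}(\#\mathbb P)^{\frac23}.
\end{equation}
Then the incidence matrix $R$ satisfies $\|R\|_{\ell^2\to\ell^2}\lessapprox r^{-\frac34\delta}$.
\end{lemma}

\begin{proof}
We also have $\Inc(\mathbb L,\mathbb P)\lesssim r^{-\delta}\#\mathbb L$. The geometric mean of this bound and~\eqref{e:ST}, with weights $\frac14$ and $\frac34$, is
\begin{equation}
\label{e:restricted}
\langle R\one_{\mathbb L},\one_{\mathbb P}\rangle\lessapprox r^{-\frac34\delta}(\#\mathbb L)^{\frac12}(\#\mathbb P)^{\frac12}.
\end{equation}
A vector with entries $c_1\geq\dots\geq c_n\geq c_{n+1}=0$ equals $\sum_j(c_j-c_{j+1})\one_{\{1,\dots,j\}}$, and
$$
\sum_j(c_j-c_{j+1})\sqrt j=\sum_jc_j\big(\sqrt j-\sqrt{j-1}\big)\leq\sum_j\frac{c_j}{\sqrt j}\leq\sqrt{1+\log n}\,\|c\|_{\ell^2}.
$$
Expanding two nonnegative vectors $c,b$ in this way and applying~\eqref{e:restricted} gives $\langle Rc,b\rangle\lessapprox r^{-\frac34\delta}\|c\|_{\ell^2}\|b\|_{\ell^2}$. This suffices because $R$ has nonnegative entries.
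\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{p:energy}]
Take $A\times A'$ as the set of lines and the pairs $(t,k)\in T\times\mathbb Z$ with $|k|\lesssim1/r$ as the set of points, with incidence given by~\eqref{e:incident}. Then $W=Rc$, and each line is incident to $\#T\lesssim r^{-\delta}$ points. By Lemma~\ref{l:matrix}, only~\eqref{e:ST} needs checking.

Represent $(a,a')$ by the tube around the graph of $t\mapsto a-ta'$, and $(t,k)$ by the grid square with lower left corner $(t,kr)$. Incident tubes and squares meet. A fixed translation and dyadic dilation move all the squares into $[0,1]^2$ and change $r$ by a constant factor. The slopes are bounded and lie in $-A'$, and parallel tubes are indexed by a subset of $A$. So the tubes of any $\mathbb L$ satisfy the hypotheses of Theorem~\ref{t:DO}.

A given tube is incident to at most one square of $\mathbb P$ over each $t\in T$. These squares therefore form an $(r,\delta)$-KT family. It is also $(r,\sigma)$-KT, since $\delta\leq\frac23$ implies $\delta\leq\sigma$. Theorem~\ref{t:DO} now gives~\eqref{e:ST}.
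\end{proof}

This completes the proofs of Theorems~\ref{t:gap}, \ref{t:FUP} and~\ref{t:general}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A larger gap from curved tubes}
\label{s:curved}

With the incidence theorem used in~\cite{CD}, the estimate~\eqref{e:final} also holds for $r\sim h^{1/2}$.

\begin{theorem}
\label{t:curved}
Theorems~\ref{t:gap}, \ref{t:FUP} and~\ref{t:general} remain true with $16$ in place of~$24$.
\end{theorem}

We use~\cite[Theorem~4.4]{OWY}, following the formulation in~\cite[Theorem~4.1]{CD}. Here $\|G\|_{C^2}=\max_{[-2,2]}(|G|+|G'|+|G''|)$, and $\delta,\sigma$ are as in Theorem~\ref{t:DO}.

\begin{theorem}
\label{t:OWY}
Let $\epsilon>0$ and $C_1,C_2\geq1$, and let $\hat r$ be a power of~2 that is small enough in terms of $\delta,\epsilon,C_1$. Let $\mathbb F$ be an $\hat r$-separated subset of the unit ball of $C^2([-2,2])$. Assume that for each $x\in[-2,2]$:
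\begin{enumerate}
\item[(a)] every difference $H$ of two members of $\mathbb F$ has $\|H\|_{C^2}\leq C_1(|H(x)|+|H'(x)|)$;
\item[(b)] for all intervals $Q_1,Q_2$ with lengths in $[\hat r,1]$, at most $C_2(|Q_1||Q_2|/\hat r^2)^\delta$ members $G$ have $G(x)\in Q_1$ and $G'(x)\in Q_2$.
\end{enumerate}
For $G\in\mathbb F$, let $\mathbb P(G)$ be an $(\hat r,\sigma)$-KT family of grid $\hat r$-squares in $[-1,1]^2$ that meet the graph of $G$. Then, with an implied constant independent of $C_2$,
$$
\sum_{G\in\mathbb F}\#\mathbb P(G)\lesssim C_2^{\frac23}\,\hat r^{-\frac23\delta-\epsilon}(\#\mathbb F)^{\frac13}\Big(\#\bigcup_{G\in\mathbb F}\mathbb P(G)\Big)^{\frac23}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:curved}]
We keep the notation of~\S\ref{s:local}, now with $h^{1/2}\leq r<2h^{1/2}$, and prove~\eqref{e:final}.

\noindent 1. \emph{Reduction to a third moment.}
Let $d_0\in[\sqrt r,2\sqrt r)$ be a power of~2. The Whitney decomposition, stopped at scale $d_0$, partitions $[0,1)^2$ into dyadic squares $D\times D'$ of sides $d\geq d_0$. They satisfy $\dist(D,D')\leq2d$, and also $\dist(D,D')\geq d$ unless $d=d_0$. With $f_D=\one_Df$ we have
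$$
|\mathcal Bf|^2=\sum_{D\times D'}\mathcal Bf_D\,\overline{\mathcal Bf_{D'}},\qquad
\sum_{D\times D'}\|f_D\|_2\|f_{D'}\|_2\lessapprox\|f\|_2^2,
$$
because each dyadic interval is a side of $O(1)$ squares.

Fix one square and a point $y_0\in D$. The lines are now the pairs $\ell=(J,J')$ with $J\subset D$ and $J'\subset D'$. Put
$$
v(x,s)=\frac{\omega(x,s)}{\omega(x,y_0)}\sim1,\qquad F_\ell(x)=\int_{y_{J'}}^{y_J}v(x,s)\,ds.
$$
The points are the pairs $p=(I,k)$ with $|k|\lesssim1/r$, and $\ell$ is incident to $p$ if $kr\leq F_\ell(x_I)<(k+1)r$. In that case, on $I\times J\times J'$ we have
$$
\frac rh\,\partial_x\big(\Theta(x,y)-\Theta(x,y')\big)=\lambda k+O(1),\qquad\lambda:=\omega(x_I,y_0)\,r^2/h.
$$
Let $u_k$ be the sum of $2\pi h\,\mathcal Bf_J\overline{\mathcal Bf_{J'}}$ over the lines incident to $(I,k)$. Then~\eqref{e:sieve-hyp} holds with $W_k=Rc(I,k)$, where $c(\ell)=\|f_J\|_1\|f_{J'}\|_1$. By~\eqref{e:mass}, $\|c\|_{\ell^2}\lesssim mr^\delta\|f_D\|_2\|f_{D'}\|_2$. Lemma~\ref{l:sieve} and Cauchy--Schwarz in $I$ give
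$$
\int_X|\mathcal Bf_D\,\mathcal Bf_{D'}|\,dx\lesssim h^{-1}m^2\,r^{2\delta-\frac12}\,\|R\|\,\|f_D\|_2\|f_{D'}\|_2.
$$
So~\eqref{e:final} follows from Lemma~\ref{l:matrix} once~\eqref{e:ST} is known. Given $\mathbb L$, let $n(p)$ be the number of its lines incident to $p$. By H\"older's inequality, \eqref{e:ST} follows from
\begin{equation}
\label{e:third}
\sum_pn(p)^3\lessapprox r^{-2\delta}\#\mathbb L.
\end{equation}

Suppose first that $d\lesssim\sqrt r$. Given $p$ and $J$ there are $O(1)$ choices of $J'$, so $n(p)\lesssim(d/r)^\delta\lesssim r^{-\delta/2}$. Also $\sum_pn(p)\lesssim r^{-\delta}\#\mathbb L$, and~\eqref{e:third} follows. We may therefore assume that $\dist(D,D')\geq d$ and that $\hat r:=r/d^2$ is as small as Theorem~\ref{t:OWY} requires.

\noindent 2. \emph{The rescaled curves.}
Since $v(x,y_0)=1$, both $\partial_xv$ and $\partial_x^2v$ are $O(d)$ for $|s-y_0|\leq4d$. So there is a constant $\eta\in(0,1]$ for which $G_\ell:=\eta d^{-2}F_\ell$ satisfies $|G_\ell'|+|G_\ell''|\leq0.01$ on $[-2,2]$.

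Take two lines with marked points $(y,y')$ and $(z,z')$, and let $H$ be the difference of their functions $G_\ell$. Fix $x$. The mean value theorem for integrals gives
$$
H(x)=\alpha-\alpha',\qquad H'(x)=\kappa\alpha-\kappa'\alpha',
$$
where
$$
\alpha=\frac\eta{d^2}\int_z^yv(x,s)\,ds,\qquad\alpha'=\frac\eta{d^2}\int_{z'}^{y'}v(x,s)\,ds,
$$
and $\kappa,\kappa'$ are values of $\partial_x\log v(x,\cdot)$ on $D$ and $D'$. This function vanishes at $y_0$, and its derivative has size $\sim1$ by~\eqref{e:phase}. Hence $|\kappa'|\sim|\kappa-\kappa'|\sim d$. From $H'(x)=(\kappa-\kappa')\alpha+\kappa'H(x)$ we get
\begin{equation}
\label{e:max}
|y-z|+|y'-z'|\sim d^2(|\alpha|+|\alpha'|)\lesssim\max\big(d^2|H(x)|,\,d|H'(x)|\big).
\end{equation}
If $y=z$, then $\alpha=0$ and the maximum can be replaced by the minimum.

On all of $[-2,2]$ we have $|H'|+|H''|\lesssim(|y-z|+|y'-z'|)/d$, so~\eqref{e:max} gives property (a) with $C_1\lesssim1$. Next let $|Q_1|,|Q_2|\geq\hat r$. Using~\eqref{e:count}, count the choices of $J$ with the maximum in~\eqref{e:max}, and then those of $J'$ with the minimum. This yields
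\begin{equation}
\label{e:rect}
\#\{\ell:G_\ell(x)\in Q_1,\ G_\ell'(x)\in Q_2\}\lesssim\Big(\frac{d^3|Q_1||Q_2|}{r^2}\Big)^\delta=d^{-\delta}\Big(\frac{|Q_1||Q_2|}{\hat r^2}\Big)^\delta.
\end{equation}

\noindent 3. \emph{Proof of~\eqref{e:third}.}
Group the lines according to $j=\lfloor4G_\ell(0)\rfloor$. A point is incident to lines from $O(1)$ groups, so we may assume that $\mathbb L$ lies in one group. After subtracting $j/4$ we have $\|G_\ell\|_{C^2}\leq\frac12$.

Choose a maximal $\hat r$-separated family $\mathbb F$ among these functions, and assign each $\ell\in\mathbb L$ to a member within distance $\hat r$ of $G_\ell$. Splitting $\mathbb F$ and $\mathbb L$ into logarithmically many parts, we may assume that each member receives between $\mu$ and $2\mu$ lines. Then $\#\mathbb F\leq\#\mathbb L/\mu$, and~\eqref{e:rect} gives (b) with $C_2\sim d^{-\delta}/\mu$.

Consider the grid $\hat r$-squares $q$ whose base meets $X$, and let $\hat n(q)$ be the number of graphs from $\mathbb F$ that meet $q$. By~\eqref{e:cover}, the squares met by one graph form an $(\hat r,\delta)$-KT family, and $\delta\leq\sigma$. Apply Theorem~\ref{t:OWY} to the squares with $w\leq\hat n(q)<2w$ and sum over dyadic $w$. The result is
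$$
\sum_q\hat n(q)^3\lessapprox C_2^2\,\hat r^{-2\delta}\,\#\mathbb F\lesssim\mu^{-3}d^{-2\delta}\hat r^{-2\delta}\,\#\mathbb L.
$$
For $p=(I,k)$ we have $n(p)\leq2\mu\sum\hat n(q)$, where the sum is over the $O(1)$ squares within $2\hat r$ of $(x_I,\eta k\hat r-j/4)$. By~\eqref{e:count}, each square occurs for $O((\hat r/r)^\delta)=O(d^{-2\delta})$ points $p$. Therefore
$$
\sum_pn(p)^3\lessapprox d^{-4\delta}\hat r^{-2\delta}\,\#\mathbb L=r^{-2\delta}\,\#\mathbb L,
$$
which is~\eqref{e:third}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{OWY26}

\bibitem[BI86]{BI}
E.~Bombieri and H.~Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{13} (1986), 449--472.

\bibitem[Bor16]{Borthwick}
D.~Borthwick, \emph{Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Birkh\"auser, 2016.

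\bibitem[BD17]{BD17}
J.~Bourgain and S.~Dyatlov, \emph{Fourier dimension and spectral gaps for hyperbolic surfaces}, Geom. Funct. Anal. \textbf{27} (2017), 744--771.

\bibitem[BD18]{BD18}
J.~Bourgain and S.~Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. \textbf{187} (2018), 825--867.

\bibitem[CD26a]{CD}
A.~Cohen and S.~Dyatlov, \emph{A $\frac1{64}$ spectral gap for surfaces with $\delta=\frac12$}, arXiv:2609.30261.

\bibitem[CD26b]{CD2}
A.~Cohen and S.~Dyatlov, \emph{Nonlinear uncertainty principle}, arXiv:2610.37549.

\bibitem[DO25]{DO}
C.~Demeter and W.~O'Regan, \emph{Incidence estimates for quasi-product sets and applications}, arXiv:2511.15899.

\bibitem[DW25]{DW}
C.~Demeter and H.~Wang, \emph{Szemer\'edi--Trotter bounds for tubes and applications}, Ars Inven. Anal. (2025), Paper No.~1.

\bibitem[DJ18]{DJ}
S.~Dyatlov and L.~Jin, \emph{Dolgopyat's method and the fractal uncertainty principle}, Anal. PDE \textbf{11} (2018), 1457--1485.

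\bibitem[DZa16]{DZahl}
S.~Dyatlov and J.~Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem[DZw20]{DZw}
S.~Dyatlov and M.~Zworski, \emph{Fractal uncertainty for transfer operators}, Int. Math. Res. Not. (2020), 781--812.

\bibitem[Ele97]{Elekes}
G.~Elekes, \emph{On the number of sums and products}, Acta Arith. \textbf{81} (1997), 365--367.

\bibitem[JZ20]{JZ}
L.~Jin and R.~Zhang, \emph{Fractal uncertainty principle with explicit exponent}, Math. Ann. \textbf{376} (2020), 1031--1057.

\bibitem[Nau05]{Naud}
F.~Naud, \emph{Expanding maps on Cantor sets and analytic continuation of zeta functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 116--153.

\bibitem[OWY26]{OWY}
W.~O'Regan, S.~Wu, and G.~Yi, \emph{Two-ends Furstenberg inequality for transversal families and applications to Fourier decay}, arXiv:2607.08461.

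\bibitem[OS23]{OS}
T.~Orponen and P.~Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem[PPS22]{PPS}
Q.~Pham, T.~Pham, and C.-Y.~Shen, \emph{Discretized sum-product type problems: energy variants and applications}, arXiv:2211.02277.

\bibitem[RW23]{RW}
K.~Ren and H.~Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem[TVV98]{TVV}
T.~Tao, A.~Vargas, and L.~Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

\bibitem[WW25]{WW}
H.~Wang and S.~Wu, \emph{Two-ends Furstenberg estimates in the plane}, preprint, 2025.

\end{thebibliography}

\end{document}
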